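\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Mock modularity of traces of meromorphic modular functions}
\author{Claude}
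\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the meromorphic modular functions, of any level and vanishing at the cusps, whose traces of CM values are the coefficients of a mixed mock modular form of finite depth. In level one they are exactly the functions whose poles are CM points. The same condition decides whether the generating series satisfies an algebraic differential equation. For the traces of reciprocal singular moduli we obtain a finite formula and the optimal growth bound.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Gamma=\mathrm{PSL}_2(\Z)$, and let $\cQ_D^+$ be the set of positive definite integral binary quadratic forms of discriminant $D<0$. Each such form $Q$ has a root $z_Q\in\H$, and the traces of a modular function $f$ are the sums
\[
\tr_f(D)=\sum_{Q\in\Gamma\backslash\cQ_D^+}\frac{f(z_Q)}{|\Gamma_Q|}.
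\]
For $J=j-744$, Zagier \cite{Zag} proved that
\[
g_1=q^{-1}-2-\sum_{D<0}\tr_J(D)q^{-D}=q^{-1}-2+248q^3-492q^4+\dots
\]
is weakly holomorphic of weight $3/2$. Bruinier and Funke \cite{BF06} extended this to all levels by means of the Kudla--Millson theta lift.

Alfes-Neumann and Schwagenscheidt \cite{AS} allowed poles in $\H$. Let $\mathbb S_0$ be the space of rational functions of $j$ that vanish at the cusp. At a pole $\varrho$, the value $f(\varrho)$ means the constant term of the expansion in $X_\varrho(z)=(z-\varrho)/(z-\overline\varrho)$. Let $\tr_f(0)$ be $-1/4\pi$ times the principal value integral of $f$ over $\Gamma\backslash\H$, and put
\[
\T_f=\sum_{D\le0}\tr_f(D)q^{-D}.
\]
The main theorem of \cite{AS} says that $\T_{1/j}$ converges and is a mixed mock modular form of weight $3/2$ and depth $2$. Remark 4.5 there extends this, with unspecified depth, to functions whose poles are CM points. The theta lift provides a real-analytic modular completion of $\T_f$ wherever the poles lie, as does the two-variable series of Bringmann, Ehlen and Schwagenscheidt \cite{BES}. One would therefore like to know for which $f$ the series is mock modular. We answer this question.

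\begin{theorem}\label{thm1}
For $f\in\mathbb S_0$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every pole of $f$ is a CM point.
\item[(b)] $\T_f$ is a mixed mock modular form of some weight and some finite depth for some congruence subgroup.
\item[(c)] The formal series $\T_f$ satisfies a non-trivial algebraic differential equation over $\C$.
\end{enumerate}
Suppose that these conditions hold and that the poles have order at most $n$. Then $\T_f$ has weight $3/2$ and depth at most $\lfloor n/2\rfloor+1$. It is the sum of a weakly holomorphic form and finitely many Rankin--Cohen brackets $[F^+,\theta]_{\lfloor m/2\rfloor}$ with $1\le m\le n$, where $F^+$ is a mock modular form of weight $1-m$ and $\theta$ is a unary theta function.
\end{theorem}

In (b) any completion as in Section~\ref{sec:mock} is allowed, not only the theta lift. No Diophantine condition is imposed on the poles.

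The implication from (c) to (a) has a much stronger form. Put $\partial=q\frac{d}{dq}$. Let $\cR$ be the field of Laurent series in some $q^{1/M}$ whose coefficients lie in a finitely generated subring of $\C$. It contains $\C(q)$ and $\Z[[q]]$, hence Ramanujan's mock theta functions, the class number series, and all modular forms for congruence subgroups.

\begin{theorem}\label{thm2}
Let $f_1,f_2,\ldots\in\mathbb S_0$ be such that every non-trivial finite linear combination has a pole which is not a CM point. Then the series $\partial^k\T_{f_i}$, for all $i$ and all $k\ge0$, are algebraically independent over $\cR$.
\end{theorem}

For instance, the functions $(j-\alpha)^{-m}$, with $m\ge1$ and $\alpha$ not a singular modulus, give series with no algebraic differential relations at all. For $1/j$, in contrast, the bracket in Theorem~\ref{thm1} can be written down. Define integers $c(m)$ by
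\[
E_4^2/\eta^8=\sum_{m\equiv2\,(3)}c(m)q^{m/3}=q^{-1/3}+488q^{2/3}+65804q^{5/3}+\dots.
\]

\begin{theorem}\label{thm3}
For every discriminant $D<0$ we have
\[
-2^{12}3^5\,\tr_{1/j}(D)=2\tr_J(D)+\sum_{\substack{a>0,\ m\equiv2\,(3)\\a^2+4m=3|D|}}\Big(\frac a3\Big)\,a\,(a^2+3m)\,\frac{c(m)}{m^3}.
\]
Moreover $0<\limsup_{D\to-\infty}|D|^{-3/2}|\tr_{1/j}(D)|<\infty$.
\end{theorem}

For $D=-7$ the right-hand side is $-8238+16\cdot65804/125+110$, which gives $\tr_{1/j}(-7)=-1/3375$. The proof of \cite[Proposition 4.1]{AS} yields the weaker bound $O(|D|^{7/2+\varepsilon})$.

\begin{remark}
The failure of (b) is not explained by divergence. If $j(\varrho)$ is algebraic, then $|z_Q-\varrho|\gg|D|^{-c}$ for reduced $Q$ with $z_Q\neq\varrho$, by Habegger \cite[Lemmas 3 and 6]{Hab}, who uses a theorem of David and Hirata-Kohno. So the traces grow polynomially for every $f\in\mathbb S_0\cap\Qb(j)$. Divergence does occur for transcendental poles. For each $k$, the $\alpha$ with $|\tr_{1/(j-\alpha)}(D)|>|D|^{|D|}$ for some $D<-k$ include a punctured neighbourhood of every singular modulus. By Baire's theorem the radius of convergence is $0$ for a residual set of $\alpha$.
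\end{remark}

\begin{remark}
In higher level the contributions of isogenous poles can cancel. Theorem~\ref{thm:general} gives the classification for all congruence subgroups. We do not determine the least possible depth.
\end{remark}

Several of our tools have a history. The use of Rankin--Cohen brackets as preimages under the lowering operator comes from work on higher Green functions \cite{Via,BEY}. To exclude mock modularity we twist the traces by $e^{2\pi ix\sqrt{|D|}}$. Such resonance sums are classical for $L$-functions (see \cite{KP}), and we pass from $q$-series to Fourier pairs in the manner of Guinand \cite{Gui}. Theorem~\ref{thm2} builds on Hurwitz's observation \cite{Hur} that a differential equation restricts the primes in the denominators of a power series. We produce too many such primes by prescribing the endomorphism rings of reductions of elliptic curves locally, in the spirit of Zarhin \cite{Zar}.

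Section~\ref{sec:prelim} contains the definitions, for arbitrary level. Section~\ref{sec:CM} treats poles at CM points. Sections~\ref{sec:res} and~\ref{sec:den} give the analytic and the arithmetic obstruction. We deduce the three theorems in Section~\ref{sec:proofs} and state the result for congruence subgroups in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

We write $e(x)=e^{2\pi ix}$, $\tau=u+iv$ and $q=e(\tau)$. The lowering and raising operators are $L=-2iv^2\partial_{\overline\tau}$ and $R=2i\partial_\tau+k/v$. Modular forms have weight in $\frac12\Z$ and belong to some congruence subgroup.

\subsection{Mixed mock modular forms}\label{sec:mock}
We use the definition of \cite[Section 2.1]{AS}, expressed through $L$. Let $\cM_k^0$ be the space of holomorphic modular forms of weight $k$. For $d\ge1$, let $\cM^d_k$ consist of the real-analytic modular forms $F$ of weight $k$ that have polynomial growth at the cusps and satisfy
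\begin{equation}\label{eq:depth}
LF=\sum_jF_j\,v^{\ell_j}\overline{g_j},\qquad g_j\in\cM^0_{\ell_j},\quad F_j\in\cM^{d-1}_{k-2+\ell_j},
\end{equation}
with a finite sum. The notion of holomorphic part is left open in \cite{AS}. We fix it in the usual way, by iterated Eichler integrals.

For words $\g$ in holomorphic modular forms put $I_\emptyset=1$ and, for $g$ of weight $\ell$,
\[
I_{g,\g}(\tau,\sigma)=\frac i2\int_{-i\infty}^{\sigma}\overline{g(\overline s)}\,\upsilon^{\ell-2}I_{\g}(\tau,s)\,ds,\qquad \upsilon=\frac{\tau-s}{2i}.
\]
Inductively, the integrand is an exponentially decaying function plus a linear combination of terms $\upsilon^a(\log\upsilon)^b$. The latter are integrated by taking the primitive of the same shape without constant term. Then $I_\g$ is holomorphic for $\im\sigma<0$ and $\tau$ off the ray $\sigma-i[0,\infty)$. For fixed $\sigma$ it grows polynomially in $\tau$, as long as $\tau$ keeps a fixed distance from the ray. The function $I_\g(\tau,\overline\tau)$ is periodic and $O(v^A+v^{-A})$ for some $A$, and $LI_{g,\g}=v^\ell\overline gI_\g$.

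By \eqref{eq:depth} and induction, every $F\in\cM_k^d$ is thus a finite sum
\begin{equation}\label{eq:decomp}
F(\tau)=h(\tau)+\sum_{\g\ne\emptyset}h_\g(\tau)I_\g(\tau,\overline\tau).
\end{equation}
Here $h$ is holomorphic, periodic and $O(v^A+v^{-A})$, and the $h_\g$ arise in the same way from forms of smaller depth. We call $h$ a \emph{mixed mock modular form} of weight $k$ and depth at most $d$. Its coefficients grow polynomially. The coefficient of $q^n$ in $F$ is a combination of terms $v^a(\log v)^b$ up to an exponentially small error, and its constant term is the coefficient of $q^n$ in $h$. In particular $F$ determines $h$.

Fix a non-zero function $W\ge0$ in $C_c^\infty((0,\infty))$. The \emph{resonance sums} of a formal series $\sum a(n)q^n$ are
\[
S(x,T)=\sum_{n>0}a(n)\,e(x\sqrt n)\,W(\sqrt n/T).
\]
A statement holds for \emph{generic} $x$ if it holds for all $x>0$ outside a set that meets each bounded interval in finitely many points. Implied constants may depend on $x$.

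\begin{lemma}\label{lem:mock}
The resonance sums of a mixed mock modular form are bounded as $T\to\infty$, for generic $x$.
\end{lemma}

\begin{proof}
Call $b\in C^\infty(\R)$ a symbol if $b^{(k)}(u)\ll_k(1+|u|)^{A-k}$ for some $A$ and all $k$. Let $\mathcal E$ be the ring generated by the symbols and the smooth functions with an integral period. We first show that $h(-1/4\tau)$, restricted to $\tau=u+i$, lies in $\mathcal E$.

The function $F^*(\tau)=\tau^{-k}F(-1/4\tau)$ belongs to $\cM_k^d$. By \eqref{eq:decomp}, both $F$ and $F^*$ extend holomorphically when $\overline\tau$ is replaced by an independent variable $\sigma$ in the lower half-plane. The identity between them persists. At $\sigma=-i/2=-1/4\sigma$ it reads
\[
h(-1/4\tau)+\sum_{\g\neq\emptyset}h_\g(-1/4\tau)I_\g(-1/4\tau,-i/2)=\tau^k\sum_\g h_\g^*(\tau)I_\g(\tau,-i/2),
\]
with periodic $h^*_\g$. The function $I_\g(\tau,-i/2)$ is a symbol by Cauchy's estimates. So is $I_\g(-1/4\tau,-i/2)$, being holomorphic at $\tau=\infty$. The claim follows by induction on $d$.

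Now consider the odd tempered distribution
\[
\nu=-a(0)\delta_0'+\sum_{n>0}\frac{a(n)}{2\sqrt n}\big(\delta_{\sqrt n}-\delta_{-\sqrt n}\big).
\]
With $\varphi_\tau(s)=se(s^2\tau)$ we have $\langle\nu,\varphi_\tau\rangle=h(\tau)$, and $\widehat\varphi_\tau$ is a constant times $\tau^{-3/2}\varphi_{-1/4\tau}$. Hence $H(u)=\langle\widehat\nu,\varphi_{u+i}\rangle$ lies in $\mathcal E$. Away from $0$, the Fourier transform of a symbol is smooth, and all its derivatives decay rapidly. So $\widehat H$ is smooth outside $\frac1M\Z$ for some $M$. For $\chi\in C_c^\infty((0,\infty))$ we have
\[
\langle\widehat H,\chi\rangle=\langle\widehat\nu,se^{-2\pi s^2}\chi(s^2)\rangle.
\]
As $\widehat\nu$ is odd, it is smooth near $\pm x$ whenever $x^2\notin\frac1M\Z$. Finally,
\[
S(x,T)=\langle\nu,2se(xs)W(s/T)\rangle=\langle\widehat\nu,T^2\Psi(T(\cdot+x))\rangle,
\]
where $\Psi$ is the inverse Fourier transform of $2sW(s)$. All moments of the Schwartz function $\Psi$ vanish, so for such $x$ the right-hand side decays rapidly in $T$.
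\end{proof}

\subsection{Quadratic forms}
Let $V$ be the space of rational forms $Q=[a,b,c]$, with the bilinear form given by $(Q,Q)=4ac-b^2$. Let $\cQ$ be the lattice of integral forms and $V^+$ the set of positive definite forms, and put $|Q|=\sqrt{(Q,Q)}$. The group $G=\mathrm{PGL}_2^+(\Q)$ acts by $gQ=\det(g)\,Q\circ g^{-1}$, and $z_{gQ}=gz_Q$. This identifies $G$ with the group of isometries of $V$ that have determinant $1$ and preserve $V^+$.

A point $\varrho\in\H$ defines coordinates
\[
t=\frac{a|\varrho|^2+b\re\varrho+c}{\im\varrho}\in\R,\qquad w=\frac{Q(\varrho,1)}{\im\varrho}\in\C
\]
on $V\otimes\R$. Their orientation and the measure $dY=dt\,d^2w$ do not depend on $\varrho$. Factoring $Q(z,1)$ gives
\begin{equation}\label{eq:coord}
(Q,Q)=t^2-|w|^2,\qquad X_\varrho(z_Q)=\frac{w}{t+|Q|}\quad(Q\in V^+).
\end{equation}
The point $\varrho$ is a CM point if and only if the line $w=0$ is rational. If it is not, then $w$ is injective on $V$, the $\Q$-space $t(V)$ has dimension $2$ or $3$, and $\varrho$ has trivial stabilizer in $G$.

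Let $\mathcal S$ be the space of even functions $\phi:V\to\C$ that are supported on a lattice and periodic under a lattice. The finite Fourier transform $\phi\mapsto\widehat\phi$ is an automorphism of $\mathcal S$. We normalize it so that Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_{Q\in V}\phi(Q)A(Q)=\sum_{\xi\in V}\widehat\phi(\xi)\int A(Y)e(-(Y,\xi))\,dY.
\end{equation}

\subsection{Traces and polar parts}
Let $\mathbb S$ be the space of meromorphic modular functions for congruence subgroups that vanish at all cusps. For $\phi\in\mathcal S$ and $f\in\mathbb S$ choose a congruence subgroup $\Lambda\subset G$ fixing both, and let $[\Lambda]$ be its covolume divided by that of $\Gamma$. Put
\[
\T_{\phi\otimes f}=\frac1{[\Lambda]}\Bigg(-\frac{\phi(0)}{4\pi}\int_{\Lambda\backslash\H}^{\mathrm{reg}}f+\sum_{Q\in\Lambda\backslash V^+}\frac{\phi(Q)f(z_Q)}{|\Lambda_Q|}q^{(Q,Q)}\Bigg),
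\]
where the integral is the principal value for the hyperbolic measure. Thus $\T_f=\T_{1_\cQ\otimes f}$. Writing $\pp_\varrho$ for the principal part at a non-CM point $\varrho$, we also define the finite sum
\[
\Pol_\varrho(\phi\otimes f)=\frac1{[\Lambda]}\sum_{g\in\Lambda\backslash G}(\phi\circ g)\otimes\pp_\varrho(f\circ g).
\]
Both expressions are independent of $\Lambda$ and extend linearly to $\f\in\mathcal S\otimes\mathbb S$. Both respect the linear equivalence relation generated by $\phi\otimes f\sim(\phi\circ g)\otimes(f\circ g)$ for $g\in G$. We call $\f$ \emph{special} if $\Pol_\varrho(\f)=0$ for every non-CM point $\varrho$.

\begin{lemma}\label{lem:normal}
Given finitely many $\f\in\mathcal S\otimes\mathbb S$, there are pairwise $G$-inequivalent non-CM points $\varrho_1,\dots,\varrho_r$ and integers $n,M\ge1$ and $N\ge3$ with the following property. For $i\le r$ and $1\le m\le n$ let $h_{i,m}\in\mathbb S$ be any function for $\Gamma(N)$ that has a pole of exact order $m$ at $\varrho_i$ and no other non-CM pole modulo $\Gamma(N)$. Then each $\f$ satisfies
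\[
\f\sim\f_0+\sum_{i,m}\phi_{i,m}\otimes h_{i,m},
\]
where the functions in $\f_0$ have only CM poles, and the $\phi_{i,m}$ are even functions on $M^{-1}\cQ/NM^{-1}\cQ$. An element of this form is special if and only if all $\phi_{i,m}$ vanish.
\end{lemma}

\begin{proof}
If we allow a pole at an auxiliary CM point, then by Riemann--Roch we can prescribe principal parts at non-CM points together with vanishing at the cusps. So the $h_{i,m}$ exist, and it suffices to treat finitely many $\phi\otimes f$ where $f$ has a single non-CM pole modulo $\Lambda$. After translating by $G$, this pole is one of a set of inequivalent points $\varrho_i$. Choose $n,M,N$ to suit all these $\phi$ and $f$, with $\Gamma(N)\subset\Lambda$. Let $h$ be the combination of the $h_{i,m}$ with $\pp_{\varrho_i}h=\pp_{\varrho_i}f$. Then $f-\sum_{\gamma\in\Gamma(N)\backslash\Lambda}h\circ\gamma$ has only CM poles, and $\phi\otimes(h\circ\gamma)\sim\phi\otimes h$. The last assertion holds because $\Pol_{\varrho_i}(\f)=[\Gamma(N)]^{-1}\sum_m\phi_{i,m}\otimes\pp_{\varrho_i}h_{i,m}$.
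\end{proof}

\section{The Kudla--Millson theta lift and poles at CM points}\label{sec:CM}

We quote from \cite[Theorems 3.1 and 5.1, Corollary 3.3, Remark 4.5]{AS}, pairing the vector-valued lift with $\phi$. For $\phi\in\mathcal S$ and $f\in\mathbb S$ there is a real-analytic function $\Phi$ that transforms with weight $3/2$ and whose Fourier coefficients tend to those of $\T_{\phi\otimes f}$ as $v\to\infty$. Its expansion at any other cusp is of the same kind. Furthermore, $L\Phi$ is a linear combination of the series
\begin{equation}\label{eq:shadow}
v^{m/2+1}\sum_{Q\in V}\phi(Q)\,\overline w^{\,m}H_m(2\sqrt{\pi v}\,t)\,e(t^2\tau-|w|^2\overline\tau).
\end{equation}
Here $t,w$ are the coordinates at a pole of $f$ of order at least $m\ge1$, and $H_m$ is the Hermite polynomial.

\begin{proposition}\label{prop:CM}
If $\f$ is special, then $\T_\f$ is a mixed mock modular form of weight $3/2$ and is differentially algebraic over $\C$. If the functions in $\f$ have only CM poles, of order at most $n$, then the bound on the depth and the description by brackets in Theorem~\ref{thm1} hold for $\T_\f$.
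\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normal} we may assume that $\f=\phi\otimes f$ has only CM poles. At such a pole $V=\ker w\oplus\ker t$, and $\phi$ is a finite sum of products of functions on the two summands. Put $\nu=\lfloor m/2\rfloor$. The function $v^{-m/2}H_m(2\sqrt{\pi v}\,t)q^{t^2}$ is a constant multiple of $R^\nu(t^{m-2\nu}q^{t^2})$. So \eqref{eq:shadow} is a sum of terms $R^\nu\theta\cdot v^{m+1}\overline g$, where $\theta$ is a unary theta function of weight $m-2\nu+\frac12$ and $g$ is a cuspidal binary theta function of weight $m+1$.

By \cite[Theorem 3.7]{BF04} there is a harmonic Maass form $F=F^++F^-$ of weight $1-m$ with $LF=v^{m+1}\overline g$. By \cite[Proposition 3.6]{BEY},
\[
(-4\pi)^\nu L[F,\theta]_\nu=\binom{\nu-m}{\nu}LF\cdot R^\nu\theta.
\]
The binomial coefficient is non-zero since $\nu<m$. After rescaling the forms $F$ we get $\Phi=h_0+\sum[F,\theta]_\nu$ with $h_0$ holomorphic and modular. Letting $v\to\infty$ in each Fourier coefficient gives
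\begin{equation}\label{eq:bracket}
\T_\f=h_0+\sum[F^+,\theta]_\nu,\qquad\Phi=\T_\f+\sum[F^-,\theta]_\nu.
\end{equation}
Thus $\T_\f$ converges, $h_0$ is meromorphic at $\infty$, and $\Phi$ is bounded there. The same argument applies at every cusp. Since $LR^\nu\theta$ is a multiple of $R^{\nu-1}\theta$, the form $R^\nu\theta$ has depth at most $\nu$. Hence $\Phi\in\cM_{3/2}^{\lfloor n/2\rfloor+1}$, with holomorphic part $\T_\f$.

By Bol's identity $\partial^mF^+$ is weakly holomorphic. Weakly holomorphic forms are algebraic over the differential field $\C(E_2,E_4,E_6)$. So $h_0$, $\theta$ and $F^+$ are differentially algebraic, and hence so is $\T_\f$.
\end{proof}

\section{Resonance sums}\label{sec:res}

\begin{proposition}\label{prop:notmock}
If $\f$ is not special, then $\T_\f$ is not a mixed mock modular form of any weight or depth.
\end{proposition}

Fix a non-special $\f$, in the form given by Lemma~\ref{lem:normal}, and write $\Pol_{\varrho_i}(\f)=\sum_m\psi_{i,m}\otimes X_{\varrho_i}^{-m}$. Let $S(x,T)$ be the resonance sums of $\T_\f$. For $\phi\in\mathcal S$ and a function $k$ on $\H$ put
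\[
S[\phi,k](x,T)=\sum_{Q\in V^+}\phi(Q)k(z_Q)e(x|Q|)W(|Q|/T).
\]
Fix a Euclidean norm on $V\otimes\R$. For generic $x$, all $\xi$ in the support of $\widehat\phi$ and all real positive definite $Y$ with $|Y|=1$ satisfy
\begin{equation}\label{eq:grad}
\|xY-\xi\|\gg(1+\|\xi\|)\,\|Y\|^{-2}.
\end{equation}
This is clear when $\|\xi\|/\|Y\|$ is large. Otherwise we use that the values $(\xi,\xi)$ have bounded denominators, so that $1\ll|x^2-(\xi,\xi)|=|(xY-\xi,xY+\xi)|\ll\|xY-\xi\|\,\|Y\|$.

\begin{lemma}\label{lem:local}
Let $\chi_i\in C_c^\infty(\H)$ be equal to $1$ near $\varrho_i$. For generic $x$ we have
\[
S(x,T)=\sum_{i,m}S[\psi_{i,m},\chi_iX_{\varrho_i}^{-m}](x,T)+O(1).
\]
\end{lemma}

\begin{proof}
Use a partition of unity to write each modular function in $\f$ as $\sum_{\gamma\in\Lambda}k\circ\gamma$, split off the principal parts, and unfold. After moving cusps to $\infty$, the difference of the two sides is a finite combination of sums $S[\phi,k]$ of the following two types.

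In the first type $k$ is smooth, is supported in a region $|\re z|\le C$, $\im z\ge1/C$, and decays exponentially with all its derivatives. Then $k(z_Y)W(|Y|)$ is a Schwartz function, because $\|Y\|\asymp\im z_Y$ on its support. By \eqref{eq:poisson},
\[
S[\phi,k](x,T)=T^3\sum_\xi\widehat\phi(\xi)\int k(z_Y)W(|Y|)\,e\big(T(x|Y|-(Y,\xi))\big)\,dY.
\]
The gradient of the phase is $T(xY/|Y|-\xi)$. By \eqref{eq:grad}, repeated integration by parts gives the bound $O(1)$. The exceptional set of $x$ depends only on $\phi$.

In the second type $k=\chi X_\varrho^{-m}$, with a CM point $\varrho$, a cutoff $\chi$, and $k(\varrho)=0$. Let $Q_0\in V^+$ be a period of $\phi$ with root $\varrho$, and assume that $x|Q_0|\notin\Z$. The sum splits into $O(T^2)$ progressions $Q+sQ_0$, $s\in\Z$. On each of them $\phi$ and $w$ are constant and $|w|\gg1$. By \eqref{eq:coord}, the $l$-th derivative of the amplitude in $s$ is $O(T^{m-l})$. That of the phase is $O(T^{1-l})$. Shrinking $\chi$ only adds a sum of the first type, so we may assume that the first derivative $x|Q_0|\,t/|Q+sQ_0|$ of the phase stays away from $\Z$. Poisson summation in $s$ and integration by parts then bound each progression by $O(T^{-2})$.
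\end{proof}

From now on $n$ is the largest $m$ for which some $\psi_{i,m}$ is non-zero, and $\psi_i=\psi_{i,n}$. Let $t_i,w_i$ be the coordinates at $\varrho_i$, and put $U_i=t_i(V)$. If $\dim U_i=2$, we multiply $w_i$ and $X_{\varrho_i}$ by a constant of modulus $1$ so that $w_i$ is purely imaginary on $V\cap\ker t_i$. This only rescales the $\psi_{i,m}$. For $x>0$ put
\[
C_i(x)=\sum_{\xi\in V,\ t_i(\xi)=x}\widehat\psi_i(\xi)\frac{(\re w_i(\xi))^{n-1}}{w_i(\xi)}.
\]
If $\dim U_i=3$ there is at most one term. Otherwise we sum symmetrically in $\im w_i(\xi)$.

CM points may lie extremely close to $\varrho_i$. We suppress their contribution with a trigonometric polynomial. Choose $\eta_i\in V$ with $\lambda_i=t_i(\eta_i)>0$ that pairs integrally with a lattice containing the supports of all $\psi_{i,m}$. Then $\eta_i$ is a period of $\widehat\psi_i$. With $K=n+5$ put
\[
P(s)=\prod_i(1-e(\lambda_is))^K=\sum_{\lambda\ge0}p_\lambda e(\lambda s),\qquad p_0=1.
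\]

\begin{lemma}\label{lem:limit}
There is a constant $c\neq0$ such that, for generic $x$,
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}T^{-n-1}\sum_\lambda p_\lambda S(x+\lambda,T)=c\sum_i\sum_\lambda p_\lambda C_i(x+\lambda).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:local}, fix $i$ and $m$, and write $t,w$ for $t_i,w_i$. Let $\kappa\in C_c^\infty(\C)$ be equal to $1$ near $0$, and let $B\ge1$. We split the sum by inserting $1-\kappa(w/B)$ and $\kappa(w/B)$.

In the first part the amplitude is supported where $t\asymp T$ and $B\ll|w|\ll T$. By \eqref{eq:coord}, its derivatives of order $l$ are $O(T^m|w|^{-m-l})$. After Poisson summation, the gradient of the phase is $\gg1+\|\xi\|$ by \eqref{eq:grad}, and its derivatives of order $l\ge1$ are $O(T^{-l})$. Four integrations by parts bound this part by
\[
\sum_\xi|\widehat\psi_{i,m}(\xi)|(1+\|\xi\|)^{-4}\,T^{m+1}\int_{|w|\gg B}|w|^{-m-4}d^2w\ll T^{n+1}/B,
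\]
uniformly in $B$.

In the second part we fix $B$. There are $O(T)$ terms. They satisfy $|Q|=t+O(|w|^2/T)$, and $\chi_i(z_Q)=1$ for large $T$. The sum over $\lambda$ produces the factor $P(|Q|)$. Put $\omega=w(\eta_i)$. Since $(Q,\eta_i)\in\Z$, we have $e(\lambda_it)=e(\re(w\overline\omega))$. Hence
\[
P(t)=O(|w|^K),\qquad P(|Q|)-P(t)=O(|w|^K/T).
\]
So the second part is $O(T^n)$ if $m<n$. If $m=n$ it equals
\[
\sum_Q\psi_i(Q)(2t)^nW(t/T)e(xt)P^*(t)\,\Xi_B(w)+O(T^n),
\]
where $P^*(s)=P(s)(1-e(\lambda_is))^{-K}=\sum p^*_\lambda e(\lambda s)$ and
\[
\Xi_B(w)=\kappa(w/B)\,w^{-n}\big(1-e(\re(w\overline\omega))\big)^K.
\]
This function is of class $C^4$, so $\widehat\Xi_B(\zeta)=\int\Xi_B(w)e(\re(w\overline\zeta))d^2w$ is $O((1+|\zeta|)^{-4})$. We apply \eqref{eq:poisson}, divide by $T^{n+1}$ and let $T\to\infty$. By dominated convergence the limit is
\begin{equation}\label{eq:near}
\int_0^\infty(2t)^nW(t)\,dt\cdot\sum_\lambda p_\lambda^*\sum_{t(\xi)=x+\lambda}\widehat\psi_i(\xi)\,\widehat\Xi_B(w(\xi)).
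\end{equation}

The principal value $w^{-n}$ is a multiple of $\partial_w^{n-1}(1/w)$, so its Fourier transform is $c_n\overline\zeta^{\,n-1}/\zeta$ with $c_n\ne0$. For $\zeta\neq0$, the transform of $(1-\kappa(w/B))w^{-n}$ is $O(B^{-1}|\zeta|^{-4})$. With $\zeta_k=\zeta+k\omega$ this gives
\[
\widehat\Xi_B(\zeta)=\sum_{k=0}^K(-1)^k\binom Kk\Big(c_n\frac{(2\re\zeta_k)^{n-1}}{\zeta_k}+O(B^{-1}|\zeta_k|^{-4})\Big).
\]
Here we replaced $\overline\zeta^{\,n-1}/\zeta$ by $(2\re\zeta)^{n-1}/\zeta$. The two differ by a polynomial of degree less than $K$, which the $K$-th difference annihilates. In \eqref{eq:near} we have $\zeta_k=w(\xi+k\eta_i)\ne0$, and the errors are summable over $\xi$. Letting $B\to\infty$ and using the periodicity of $\widehat\psi_i$, we obtain \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The right-hand side of \eqref{eq:limit} does not vanish identically on any bounded open interval $I\subset(0,\infty)$.
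\end{lemma}

\begin{proof}
Suppose that it does. Discard the indices with $\psi_i=0$, and number the others so that $\dim U_1$ is maximal. Choose $\xi_0$ with $\widehat\psi_1(\xi_0)\ne0$.

\emph{The case $\dim U_1=3$.} Let $x=t_1(\xi)$ with $\xi\in\xi_0+\mathcal L$, for a lattice $\mathcal L\subset V$. Since $t_1(\mathcal L)$ is dense in $\R$, the lattice is generated by its vectors with $|t_1|<\varepsilon$, for any $\varepsilon>0$. So the set of $\xi$ with $x\in I$ contains arbitrarily large three-dimensional grids, and is Zariski dense.

The terms with $U_i\ne U_1$ vanish for $\xi$ outside finitely many affine planes. If $U_i=U_1$, then only $\lambda\in U_1$ contribute, and
\[
C_i(x+\lambda)=\widehat\psi_i(\xi')\frac{(\re w_i(\xi'))^{n-1}}{w_i(\xi')},\qquad\xi'=A_i\xi+t_i^{-1}(\lambda),\quad A_i=t_i^{-1}t_1\in\mathrm{GL}(V).
\]
After passing to a sublattice of $\mathcal L$, the factors $\widehat\psi_i(\xi')$ are constant. We obtain an identity of rational functions on $V\otimes\C$. The term with $i=1$ and $\lambda=0$ has a pole along $w_1=0$. No other term with $i=1$ has this pole, because $w_1$ is injective on $V$. Hence $w_i\circ A_i=\mu w_1$ for some $i\neq1$ and $\mu\in\C^\times$.

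Let $A_i^*$ be the adjoint of $A_i$. The rational map $A_i^*A_i$ has eigenvalue $1$ on the real line $w_1=0$ and eigenvalue $|\mu|^2$ on the plane $t_1=0$. The line is irrational, so $|\mu|=1$. Thus $A_i\in G$ and $A_i\varrho_1=\varrho_i$, a contradiction.

\emph{The case $\dim U_1=2$.} Now all $U_i$ have dimension $2$. The rational plane $V_i=(V\cap\ker t_i)^\perp$ is given by $\im w_i=0$, and $t_i$ maps it isomorphically onto $U_i$. We have $\re w_i=a_i\circ t_i$ on $V$, with an injective $\Q$-linear map $a_i:U_i\to\R$. The map $x\mapsto(x,a_i(x))$ takes lattices in $U_i$ to lattices in $\R^2$.

If $U_i=U_1$, then $a_i(x)=\mu_ia_1(x)+\nu_ix$ with real $\mu_i\neq0$ and $\nu_i$. Changing the sign of $w_i$, we may assume that $\mu_i>0$. We claim that $\nu_i\ne0$ for $i\neq1$. Otherwise the eigenvalue argument above shows that $t_i^{-1}t_1:V_1\to V_i$ is an isometry. By Witt's theorem it extends to $V$, and after a reflection fixing $V_i$ the extension has determinant $1$. It is then an element of $G$ taking $\varrho_1$ to $\varrho_i$, which is impossible.

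For $\re\zeta>0$ we have $\sum_{k\in\Z}(\zeta+ik)^{-1}=\pi(1+2\sum_{l\ge1}e^{-2\pi l\zeta})$. As $\im w_i$ is proportional to a rational linear form, this gives, for $y\in U_i$ with $a_i(y)>0$,
\[
C_i(y)=a_i(y)^{n-1}\sum_{s\in\varepsilon_i\Z,\ s\ge0}c_i(y,s)e^{-sa_i(y)}
\]
with some $\varepsilon_i>0$. Up to constants, $c_i(y,\cdot)$ is the finite Fourier transform of $\widehat\psi_i$ along the fibre $t_i=y$, which makes sense for all $y\in U_i$. So $c_i$ is bounded, is periodic in $y$ under a lattice, and is periodic in $s>0$. For $x_0=t_1(\xi_0)$ there is an $s>0$ with $c_1(x_0,s)\neq0$.

Let $x\in I$ run through $x_0+\mathcal L$, where $\mathcal L\subset U_1$ is a common lattice of periods of the $c_i$ with $U_i=U_1$. The terms with $U_i\neq U_1$ vanish for all but finitely many such $x$. With $a=a_1(x)$ large, the remaining terms give
\[
0=\sum_\sigma e^{-\sigma a}\sum_{l=0}^{n-1}a^lE_{\sigma,l}(x).
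\]
Here $\sigma\ge0$ runs through finitely many arithmetic progressions, and the $E_{\sigma,l}$ are entire functions. This is also an asymptotic expansion as $a\to\infty$, uniformly for $x\in I$. By Kronecker's theorem, every point of $I$ is a limit of points $x\in x_0+\mathcal L$ with $a_1(x)\to+\infty$. Taking the terms in decreasing order of magnitude, we see that every $E_{\sigma,l}$ vanishes on $I$.

The contribution of the index $i$ to $E_{\sigma,n-1}(x)$ is a constant times $e^{-\sigma\nu_ix/\mu_i}$. For $\sigma>0$ the exponent is zero only if $i=1$, so the contribution of $i=1$ vanishes:
\[
\sum_{\lambda\in U_1}p_\lambda\,c_1(x_0+\lambda,\sigma)\,e^{-\sigma a_1(\lambda)}=0.
\]
Let $\sigma$ run through a progression on which all $c_1(x_0+\lambda,\sigma)$ are constant and $c_1(x_0,\sigma)\ne0$. The real numbers $a_1(\lambda)$ are distinct and $p_0=1$, so this is a contradiction.
\end{proof}

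\begin{proof}[Proof of Proposition~\ref{prop:notmock}]
If $\T_\f$ were a mixed mock modular form, then by Lemma~\ref{lem:mock} the left-hand side of \eqref{eq:limit} would vanish for generic $x$. This contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\section{Denominators of the traces}\label{sec:den}

A family of series is \emph{differentially independent} if its members and all their derivatives are algebraically independent.

\begin{proposition}\label{prop:indep}
Let $(\f_\nu)$ be a finite family in $\mathcal S\otimes\mathbb S$ of which no non-trivial linear combination is special. Then the $\T_{\f_\nu}$ are differentially independent over $\cR$.
\end{proposition}

\subsection{Reduction to algebraic poles}
Apply Lemma~\ref{lem:normal} and put $\alpha_i=j(\varrho_i)$. These are the invariants of pairwise non-isogenous elliptic curves $E_i$ without CM. Let $P_{i,1},P_{i,2},\dots$ be the points of $X(N)$ above $\alpha_i$, where $P_{i,1}$ is the image of $\varrho_i$. Choose $y\in\Qb(X(N))$, with poles only above $j=0$, such that for each $i$ the values $y_{i,l}=y(P_{i,l})$ are distinct. There is a polynomial $\mathcal N$ over $\Qb$ with
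\[
\prod_{\gamma\in\Gamma/\Gamma(N)}(Z-y\circ\gamma)=\mathcal N(Z,1/j).
\]
In Lemma~\ref{lem:normal} we take
\[
h_{i,m}=(j-\alpha_i)^{-m}\prod_{l\ge2}(y-y_{i,l})^n.
\]
For $\beta=(i,m,\pm\mu)$ with $\mu\in\cQ/N\cQ$ put
\[
Y_\beta=\sum_Qh_{i,m}(z_Q)\,q^{(Q,Q)}.
\]
The sum is over the $\Gamma(N)$-classes of positive definite $Q\in\cQ$ with $Q\equiv\pm\mu\pmod N$ and $j(z_Q)\neq0$.

Replace $q$ by $q^{M^2}$ in the $\T_{\f_\nu}$. Each of them becomes a linear form in the $Y_\beta$ plus a series that is differentially algebraic over $\cR$. Indeed, Proposition~\ref{prop:CM} applies to $\f_0$, while the constant terms and the terms with $j(z_Q)=0$ contribute elements of $\cR$. By hypothesis the linear forms are linearly independent. Differential transcendence degree is unchanged by differentially algebraic extensions \cite[Chapter II]{Kol}. So it suffices to prove that the $Y_\beta$ are differentially independent over $\cR$.

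Suppose that $\mathcal P(Y)=0$ for a non-zero differential polynomial $\mathcal P$. Separating the exponents modulo $1$ and multiplying by a power of $q$, we may assume that its coefficients lie in $A[[q]]$ for a finitely generated ring $A\subset\C$. Adjoin to $A$ the $\alpha_i$ and the $y_{i,l}$. Also adjoin the inverses of $\alpha_i(\alpha_i-1728)$, of $y_{i,l}-y_{i,l'}$ for $l\ne l'$, and of one non-zero numerical coefficient of $\mathcal P$.

By Noot \cite[Corollary 1.5]{Noot}, an abelian scheme over an integral $\Qb$-variety has a closed fibre with the same endomorphism ring as the geometric generic fibre. Applied to $\prod E_i$, this gives a $\Qb$-algebra homomorphism $\Qb A\to\Qb$ under which the $E_i$ remain pairwise non-isogenous and without CM. No $j(z_Q)-\alpha_i$ maps to zero, so we can apply the homomorphism to the coefficients of the $Y_\beta$. The images of the $y_{i,l}$ are still the distinct roots of the image of $\mathcal N(Z,1/\alpha_i)$, and $\mathcal P$ remains non-zero. We obtain data of the same kind, so from now on we assume that $A\subset\Qb$.

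Choose $\mathcal P$ of minimal total degree among the relations over $A[[q]]$. Let $\mathcal B\ne\emptyset$ be the set of $\beta$ that occur in it. By minimality, for $\beta\in\mathcal B$ we have
\begin{equation}\label{eq:indicial}
\sum_{k\ge0}\frac{\partial\mathcal P}{\partial Y_\beta^{(k)}}(Y)\,Z^k=\Pi_\beta(Z)\,q^{c_\beta}+O(q^{c_\beta+1}),\qquad0\ne\Pi_\beta\in\Qb[Z].
\end{equation}
Put $C=\max c_\beta$. Let $0\ne\Pi\in\Z[Z]$ be divisible in $\Qb[Z]$ by all $\Pi_\beta(k^2Z)$ with $1\le k\le N$. After renumbering, $\mathcal B$ contains an element $\beta_0=(1,m_0,\pm\mu_0)$.

\subsection{The choice of primes}
For $Q=[a,b,c]$ put $B(Q)=\left(\begin{smallmatrix}-b&a\\-c&0\end{smallmatrix}\right)$. If $Q$ is primitive and positive definite, then $\C/(\Z z_Q+\Z)$ has endomorphism ring $\Z[az_Q]$, and $B(Q)$ is the matrix of $az_Q$ in the basis $(z_Q,1)$. We give $E_1[N]$ a basis corresponding to the point $P_{1,1}$.

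\begin{lemma}\label{lem:primes}
Let $b_0>0$. There is a set of primes $p$ of positive lower density, each with a place $\fP\mid p$ of $\Qb$, such that the following holds. Every $E_i$ has good ordinary reduction $\overline E_i$ at $\fP$, and if $-d_i$ is the discriminant of $\mathrm{End}(\overline E_i)$, then
\begin{enumerate}
\item[(i)] $p\equiv1\pmod3$, and $4p=a_i^2+b_i^2d_i$ with integers $a_i$ and $b_i\ge b_0$;
\item[(ii)] $|k^2d_i-k'^2d_{i'}|>C$ whenever $i\ne i'$ and $1\le k,k'\le N$;
\item[(iii)] some endomorphism of $\overline E_1$ acts on $\overline E_1[N]$ as $B(\mu_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix models of the $E_i$ over a number field. The image of Galois on the torsion of $\prod E_i$ has finite index in the group of elements of $\mathrm{GL}_2(\widehat\Z)^r$ with equal determinants. This is the open image theorem, see \cite{Ser} for $r=1$ and \cite[Theorem 1.1]{Lom} for $r\ge2$. So the image contains all elements of $\mathrm{SL}_2(\widehat\Z)^r$ congruent to $1$ modulo some $M_0$. We take $M_0\ge b_0$ divisible by $6N$. For the pairs $i<i'$ choose distinct primes $\ell>M_0$ with $\ell\equiv1\pmod{8\cdot C!}$. Lift $B(\mu_0)$ to an integral matrix $B$.

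There is then a Galois element with the following action. On $E_1[2M_0N]$ it is $1+M_0(2B-\tr B)$, and on the other $E_i[2M_0N]$ it is trivial. For each pair $i<i'$ and its prime $\ell$, it is unipotent and non-trivial on $E_i[\ell]$, and it has irreducible characteristic polynomial on $E_{i'}[\ell]$. By Chebotarev's theorem, a positive proportion of the primes $p$ lie below a prime of degree one with a place $\fP$ whose Frobenius acts in this way.

Let $\pi_i$ be the Frobenius endomorphism of $\overline E_i$, let $a_i$ be its trace, and let $b_i$ be the index of $\Z[\pi_i]$ in $\mathrm{End}(\overline E_i)$. We have $p\equiv1$ and $a_i\equiv2\pmod{M_0}$. So $a_i\neq0$, and the reduction is ordinary. Since $(\pi_i-1)/M_0$ is an endomorphism, $M_0$ divides $b_i$, which proves (i). The endomorphism $(\pi_1-1+M_0\tr B)/2M_0$ gives (iii).

For $i<i'$, the prime $\ell$ divides $a_i^2-4p$. It does not divide $b_i$, as $\pi_i$ is not scalar modulo $\ell$. So $\ell\mid d_i$, whereas $-d_{i'}$ is a non-square modulo $\ell$. Hence $k^2d_i-k'^2d_{i'}$ is a non-square modulo $\ell$. By quadratic reciprocity, every integer in $[-C,C]$ is a square modulo $\ell$. This proves (ii).
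\end{proof}

We apply the lemma with $b_0^2/4$ larger than the absolute value of the leading coefficient of $\Pi$. Below, $p$ is a sufficiently large prime in this set, and integrality refers to $\fP$.

\begin{lemma}\label{lem:denom}
There are primitive positive definite forms $Q_i$ of discriminant $-d_i$, units $u_i$, and non-zero $\delta_i\equiv0\pmod\fP$ with the following property. For $s<p^2$, the coefficient of $q^s$ in $Y_{(i,m,\pm\mu)}$ is integral, unless $s=k^2d_i$ with $k\ge1$ and $kQ_i\equiv\pm\mu\pmod N$. In that case it is $u_i\delta_i^{-m}$ plus an integral element. Moreover, $\mu_0$ is a multiple of $Q_1$ modulo $N$, and $d_i\to\infty$ as $p\to\infty$.
\end{lemma}

\begin{proof}
We use Deuring's theorems \cite[Chapter 13, \S\S4--5]{Lang} in the following form. If an ordinary curve over $\overline{\mathbb F}_p$ has endomorphism ring of discriminant $-d$, then exactly one singular modulus of discriminant $-d$ reduces to its invariant. Every other singular modulus with this reduction has discriminant $-dp^{2k}$ with $k\ge1$.

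Let $\widetilde\alpha_i$ be this distinguished lift for $\overline E_i$, and put $\delta_i=\widetilde\alpha_i-\alpha_i$. It is non-zero because $E_i$ has no CM. If $d_i$ is bounded, then $\delta_i$ lies in a finite set, so $p$ is bounded. Hence $d_i\to\infty$.

Let $Q$ occur in $Y_{(i,m,\pm\mu)}$ with $(Q,Q)<p^2$. The invariant $0$ is ordinary by (i), so $j(z_Q)$ is a unit. Thus $y(z_Q)$, a root of $\mathcal N(Z,1/j(z_Q))$, is integral. It follows that $h_{i,m}(z_Q)$ is integral unless $j(z_Q)=\widetilde\alpha_i$. Now
\[
\mathcal N(Z,1/\widetilde\alpha_i)\equiv\prod_l(Z-y_{i,l})\pmod{\delta_i},
\]
and the $y_{i,l}$ are distinct modulo $\fP$. So we can number the points $\widetilde P_{i,l}$ above $\widetilde\alpha_i$ such that $y(\widetilde P_{i,l})\equiv y_{i,l}\pmod{\delta_i}$. Then $h_{i,m}(\widetilde P_{i,l})$ is integral for $l\ge2$, and $h_{i,m}(\widetilde P_{i,1})=u_i\delta_i^{-m}$ with a unit $u_i$ independent of $m$. Let $Q_i$ be a primitive form whose root represents $\widetilde P_{i,1}$. The classes with this root are those of the $kQ_i$, which proves the first claim.

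For large $p$, the function $y$ is regular away from $j=0$ on the model of $X(N)$ over the valuation ring of $\fP$. It separates the reduced fibre above $\alpha_1$. So $\widetilde P_{1,1}$ and $P_{1,1}$ reduce to the same curve with level $N$ structure. Reduction identifies the endomorphism ring at $\widetilde P_{1,1}$ with $\mathrm{End}(\overline E_1)$, as the discriminants agree. By (iii), $B(\mu_0)\equiv k'+kB(Q_1)\pmod N$ for some integers $k,k'$. The lower right entry gives $k'\equiv0$, so $\mu_0\equiv kQ_1$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:indep}}
We first show that $p$ divides $\Pi(d_i)$ for some $i$. We may assume that all $d_i$ exceed $C$.

Let $s$ be the least index at which some $Y_\beta$ with $\beta\in\mathcal B$ has a non-integral coefficient, and let $\mathcal B'$ be the set of these $\beta$. By Lemma~\ref{lem:denom} applied to $\beta_0$, such an index exists and $C<s\le4N^2p$. In particular $s+C<\min(2s,p^2)$. Below $p^2$, the first non-integral index of any $Y_\beta$ has the form $k^2d_i$ with $k\le N$. By (ii), all $\beta\in\mathcal B$ with a non-integral coefficient of index at most $s+C$ therefore have the same $i$. Since $d_i>C$, that index is $s=k^2d_i$. The elements of $\mathcal B'$ thus share $i$ and $\pm\mu=\pm kQ_i$, and so have distinct values of $m$.

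Put $Y_\beta^\circ=Y_\beta-u_i\delta_i^{-m}q^s$ for $\beta\in\mathcal B'$, and $Y^\circ_\beta=Y_\beta$ otherwise. Then $\mathcal P(Y^\circ)$ has integral coefficients up to $q^{s+C}$. By Taylor's formula at $Y$ and \eqref{eq:indicial},
\[
\mathcal P(Y^\circ)\equiv-u_iq^s\sum_{\beta\in\mathcal B'}\delta_i^{-m}\big(\Pi_\beta(s)q^{c_\beta}+O(q^{c_\beta+1})\big)\pmod{q^{2s}}.
\]
Hence $\sum\Pi_\beta(s)\delta_i^{-m}$ is integral, where the sum runs over the $\beta\in\mathcal B'$ with least $c_\beta$. All $\Pi_\beta(s)$ are integral, so the one with the largest $m$ in this sum is divisible by $\fP$. For large $p$ this gives $p\mid\Pi(d_i)$, and also $\Pi(d_i)\neq0$.

It remains to count the primes $p\le X$ for which this can happen. Drop the index $i$. If $d\le X^{2/3}$, then $p$ divides one of $O(X^{2/3})$ non-zero integers $\Pi(d)$. Otherwise (i) gives $|a|\le2X^{1/2}$ and $b\le2X^{1/6}$. As $b^2d\equiv-a^2\pmod p$, the prime $p$ then divides one of the $O(X^{2/3})$ integers $b^{2\deg\Pi}\,\Pi(-a^2/b^2)$. This integer is non-zero. Indeed, $\gcd(a,b)^2$ divides $4p$, so the denominator of $a^2/b^2$ is at least $b_0^2/4$, which is too large for a root of $\Pi$.

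All these integers have size $X^{O(1)}$, so there are only $O(X^{2/3}\log X)$ such primes. This contradicts the positive density in Lemma~\ref{lem:primes}. \qed

\section{The proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec:proofs}

\begin{lemma}\label{lem:levelone}
If $f\in\mathbb S_0$ has a pole at a non-CM point $\varrho$, then $1_\cQ\otimes f$ is not special.
\end{lemma}

\begin{proof}
Finitely many cosets $\Gamma g\ne\Gamma$ contribute to $\Pol_\varrho(1_\cQ\otimes f)$. Represent each by a primitive integral matrix $g$, so that $\det g>1$. Choose $Q\in\cQ$ without a non-trivial zero modulo any prime dividing one of these determinants. Then $gQ=\det(g)^{-1}Q\circ\mathrm{adj}(g)$ is not integral for these $g$. So the value of $\Pol_\varrho(1_\cQ\otimes f)$ at $Q$ is $\pp_\varrho f\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Proposition~\ref{prop:CM}, condition (a) implies (b), (c) and the final assertions of Theorem~\ref{thm1}. If (a) fails, then (b) fails by Lemma~\ref{lem:levelone} and Proposition~\ref{prop:notmock}. Lemma~\ref{lem:levelone} and Proposition~\ref{prop:indep} give Theorem~\ref{thm2}. In particular (c) implies (a).
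\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \cite[Theorem 1.1]{AS}, for $f=1/j$ the function $L\Phi$ is a multiple of $\sum_{h\,(3)}R\theta_{3/2,h}\cdot v^4\overline{\theta_{4,h}}$. Both theta functions are odd in $h$. For $h=1$ they are the classical eta products
\begin{align*}
\vartheta:=\theta_{3/2,1}&=\sum_{a>0}\Big(\frac a3\Big)aq^{a^2/3}=\frac{\eta(\tau)^2\eta(4\tau)^2}{\eta(2\tau)},\\
\theta_{4,1}&=\sum_{b\equiv1\,(3),\ c\equiv b\,(2)}(b-i\sqrt3c)^3q^{b^2/3+c^2}=-24\eta(4\tau)^8.
\end{align*}
Let $F$ be a harmonic Maass form of weight $-2$ for $\mathrm{SL}_2(\Z)$, with the character of $\eta^{-8}$, such that $LF=v^4\overline{\eta^8}$. Subtracting multiples of the forms $\eta^{-8}\partial(j^k)$, we may assume that $F^+=O(q^{-1/3})$. By Bol's identity, $\eta^8\partial^3F^+$ is a holomorphic form of weight $8$ and level one, hence a multiple of $E_4^2$. So $F^+$ is a multiple of $\sum c(m)m^{-3}q^{m/3}$, and $[F^+(4\tau),\vartheta]_1$ is a multiple of
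\[
\Sigma=\sum_{a>0,\ m\equiv2\,(3)}\Big(\frac a3\Big)a(a^2+3m)\frac{c(m)}{m^3}q^{(a^2+4m)/3}=2q^{-1}+2+427q^3-1272q^4+\dots.
\]
Zagier's definition of $g_1$ in \cite{Zag} can be written as $g_1=\vartheta(\tau)E_4(4\tau)/\eta(4\tau)^8$. Hence $[F(4\tau),\vartheta]_1$ transforms under $\Gamma_0(4)$ like $g_1$. The form $h_0$ in \eqref{eq:bracket} therefore lies in the plus space of weight $3/2$ and is $O(q^{-1})$. That space has no non-zero holomorphic form, so $h_0$ is a multiple of $g_1$. The coefficients of $q^{-1}$ and $q^4$ in $\T_{1/j}$ are $0$ and $1/3456$. This forces $-2^{12}3^5\,\T_{1/j}=\Sigma-2g_1$, which is the stated formula.

For the growth we use the coordinates at $\rho=e^{\pi i/3}$. Near $\rho$ we have $1/j=c_0X_\rho^{-3}+O(1)$ with $c_0\ne0$. There are $O(|D|)$ classes of discriminant $D$, so \eqref{eq:coord} gives
\[
\tr_{1/j}(D)=\frac{c_0}3\sum_Q\Big(\frac{t+\sqrt{|D|}}{w}\Big)^3+O(|D|).
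\]
The sum is over the $Q\in\cQ_D^+$ with root in a small punctured disc around $\rho$, and there $t\asymp\sqrt{|D|}$. We have $w=2\lambda/\sqrt3$ with $\lambda=Q(\rho,1)\in\Z[\rho]\setminus\{0\}$, and $D$ and $\lambda$ determine $Q$. Since $\sum|\lambda|^{-3}$ converges, the trace is $O(|D|^{3/2})$.

For $Q=[a,b,c]$, the integer $s=\sqrt3\,t=2a+b+2c$ satisfies $s^2-4|\lambda|^2=3|D|$ and $s\equiv2\re\lambda\pmod3$. Take $|D|=3k^2+4k$. The form $[k,-k,k+1]$ has $\lambda=1$. Every form with $|\lambda|=1$ has $s=3k+2$, hence $\lambda^3=1$, so these terms are equal and of size $\asymp|D|^{3/2}$. All other terms have $s\ge3k+3$, hence $|\lambda|^2\ge k$, and together they contribute $O(|D|^{3/2}k^{-1/2})$. So the upper limit is positive.
\end{proof}

\section{The classification for congruence subgroups}\label{sec:general}

The series $\T_{\phi\otimes f}$ include the components of the vector-valued generating series in \cite[Section 5]{AS}, for every lattice and every congruence subgroup. Lemma~\ref{lem:levelone} fails in this generality. For example, let $\phi$ be the characteristic function of the integral forms $[a,b,c]$ with $N\mid a$. If $f$ is a function for $\Gamma_0(N)$ that changes sign under the Fricke involution, then $\T_{\phi\otimes f}=0$, wherever the poles of $f$ lie. The polar parts account for all such cancellation.

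\begin{theorem}\label{thm:general}
For $\f\in\mathcal S\otimes\mathbb S$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Pol_\varrho(\f)=0$ for every non-CM point $\varrho\in\H$.
\item[(b)] $\T_\f$ is a mixed mock modular form of weight $3/2$ and finite depth.
\item[(c)] $\T_\f$ is a mixed mock modular form of some weight and finite depth.
\item[(d)] $\T_\f$ is differentially algebraic over $\C$.
\item[(e)] $\T_\f$ is differentially algebraic over $\cR$.
\end{enumerate}
A family of series $\T_{\f_\nu}$ is differentially independent over $\cR$ if and only if no non-trivial linear combination of the $\f_\nu$ satisfies \textup{(a)}.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:CM} shows that (a) implies (b) and (d), which in turn imply (c) and (e). Propositions~\ref{prop:notmock} and~\ref{prop:indep} show that each of (c) and (e) implies (a). The last assertion follows from Propositions~\ref{prop:CM} and~\ref{prop:indep}.
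\end{proof}

\end{document}
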